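\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bo}{\mathbf o}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\GL}{\mathrm{GL}}
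\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Springer fiber components stay irreducible modulo $p$\\ in type $A$, but not in types $B$, $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the irreducible components of Springer fibers in characteristic zero and in characteristic $p$. In type $A$, for every Jordan type and every prime, each component reduces to a single component with multiplicity one. The same is true of Mirkovi\'c--Vilonen cycles in all types. For Springer fibers of types $B$, $C$ and $D$ it fails at every odd prime. Hence Springer's basis depends on the ground field even in good characteristic. The primes at which this happens are not bounded by any polynomial in the rank.
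\end{abstract}

\section{Introduction}

Let $G$ be one of the split groups $\GL_n$ (type $A$), $\SO_{2n+1}$ (type $B$), $\Sp_{2n}$ (type $C$) or $\SO_{2n}$ (type $D$). Write $\fg$ for its Lie algebra, $B$ for a Borel subgroup, $\fn$ for the Lie algebra of the unipotent radical of $B$, and $\cF=G/B$. Let $\K$ be an algebraically closed field, of characteristic different from $2$ outside type $A$. The \emph{Springer fiber} of a nilpotent element $N\in\fg(\K)$ is the variety
$$\cF_N=\{gB\in\cF\mid g^{-1}Ng\in\fn\}.$$
Its irreducible components all have the same dimension, and their classes form the natural basis of Springer's representation of the Weyl group. They are labelled by standard tableaux in type $A$ and by signed domino tableaux in the other types \cite{Sp,vL}. The labels do not depend on $\K$.

It is much less clear that the components themselves are independent of $\K$. A component is defined as a closure, and taking closures does not commute with reduction modulo $p$. The limit of one component could therefore contain others. For a fixed $N$ this can happen at only finitely many primes, but the spreading-out argument which shows this does not say which ones.

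The question is basic for the study of singularities by positive characteristic methods. N.~Perrin and E.~Smirnov \cite{PS} proved that for $N^2=0$, in types $A$ and $D$, the components are normal and Cohen--Macaulay and have rational resolutions. They use Frobenius splitting, and reach characteristic zero through a model over $\Z$. Their results were extended to other orbit closures by M.~Bender and N.~Perrin \cite{BP} and by S.~Jacques \cite{Jac}. These papers rest on explicit resolutions, which are not available for general $N$. For general $N$, the Grothendieck groups of the two Springer fibers were compared in \cite[Section 7]{BMR} for $p$ larger than the Coxeter number. For the related Mirkovi\'c--Vilonen intersections, cell decompositions over $\Z$ were constructed in \cite{CHS}. Neither result describes the limit of an individual component.

In this paper we answer the question for the four classical types. Let $\Lambda$ be the ring of Witt vectors of $\Fb$, and let $\Omega$ be an algebraic closure of its fraction field. A subvariety $X\subset\cF_\Omega$ is defined over the fraction field of a finite extension $\Lambda'$ of $\Lambda$. Its \emph{reduction} is the cycle of the special fiber of its closure in $\cF_{\Lambda'}$.

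\begin{theo}\label{main1}
Let $N$ be a nilpotent matrix in Jordan form, let $\tau$ be a standard tableau of the corresponding shape, and let $p$ be any prime. The reduction of the component $X_\tau(\Omega)$ of the Springer fiber of $\GL_n$ is the component $X_\tau(\Fb)$, with multiplicity one.
\end{theo}

Thus a single prime, however small, is enough to control the singularities in characteristic zero.

\begin{coro}\label{cor1}
The expansion of $[X_\tau]$ in Schubert classes does not depend on $\K$. If $X_\tau$ is normal (resp.\ normal and Cohen--Macaulay, resp.\ smooth) in one positive characteristic, then it is so in characteristic zero. If it is $F$-rational in one positive characteristic, then it has rational singularities in characteristic zero.
\end{coro}

The proof also applies to the affine Grassmannian, in every type.

\begin{theo}\label{main2}
Consider a split reductive group with simply connected derived group, and any prime $p$. The reduction of a Mirkovi\'c--Vilonen cycle is a Mirkovi\'c--Vilonen cycle with multiplicity one. Reduction is a bijection between the cycles of a given type and weight over $\Omega$ and over $\Fb$.
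\end{theo}

Every odd prime is good for the other classical groups, so one might expect Theorem \ref{main1} to hold for them when $p\ne2$. This is false.

\begin{theo}\label{main3}
Fix one of the types $B$, $C$, $D$.

(i) For every odd prime $p$ there are a group $G$ of this type and a nilpotent element $N\in\fg(\Lambda)$, with the same Jordan type over $\Omega$ and over $\Fb$, such that some component of $\cF_N$ over $\Omega$ has reducible reduction. This reduction contains two components which are not conjugate under the centralizer of $N$.

(ii) There is a constant $C$ such that, for infinitely many $p$, the rank of $G$ can be taken to be at most $C(\log p)^3$.
\end{theo}

\begin{coro}\label{cor2}
For these $G$ and $N$, the set of classes of the components of $\cF_N$ in the Chow ring of $\cF$ is not the same in characteristic $p$ as in characteristic zero.
\end{coro}

In particular, it does not help to assume that $p$ exceeds the Coxeter number, or any fixed power of it. This is reminiscent of G.~Williamson's torsion explosion \cite{Wi}, but here $p$ is the characteristic of the ground field and not that of the coefficients. Our nilpotent elements are distinguished and have $16$ or $17$ Jordan blocks. We have not looked for the smallest examples, and we do not treat Springer fibers of exceptional groups.

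Both halves of the paper describe components by prescribing the orders of Laurent series. This idea is due to J.~Kamnitzer \cite{Kam}; see also \cite{BG,GS}. The passage from type $A$ Springer fibers to loop groups is Lusztig's embedding \cite{Lu1}; see also \cite{Dr}. We use the cluster structures of Berenstein, Fomin and Zelevinsky \cite{BFZ1,BFZ2}. The key step in type $A$, Lemma \ref{recip}, is an elementary reciprocity law for the $K_2$-class of Fock and Goncharov \cite{FG}. It is close in spirit to the use of walls in \cite{KY}. In the other types the hypothesis of this lemma fails, and we construct the $p$-adic discs which it would have excluded.

\tableofcontents

\section{Irreducible components in type $A$ and Mirkovi\'c--Vilonen cycles}

\subsection{Orbital varieties}\label{orbital}

We recall some facts from \cite{Sp,Jan}. Let $O$ be the orbit of $N$, and let $\lambda$ be its Jordan type. An \emph{orbital variety} of type $\lambda$ is the closure in $\fn$ of an irreducible component of $O\cap\fn$. Its dimension is $\dim\fn-\dim\cF_N$. The maps $g\mapsto gB$ and $g\mapsto g^{-1}Ng$ induce a bijection between the orbital varieties and the orbits of the centralizer of $N$ on the set of components of $\cF_N$. In type $A$ the centralizer is connected.

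Put $n(\lambda)=\sum(i-1)\lambda_i$. The dimension of $\cF_N$ is $n(\lambda)$ in type $A$. It is $n(\lambda)/2$ in type $C$ if all parts of $\lambda$ are even. It is $n(\lambda)/2-r/4$ in type $D$ if $\lambda$ has $r$ parts, all odd.

\subsection{Loops in the unipotent group}

In the rest of this section, $G$ is any split reductive group over $\Z$ with simply connected derived group. Let $U$ be the unipotent radical of $B$, of dimension $m$. Fix a reduced word $(i_1,\dots,i_m)$ for $w_0$, and put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$. We use the coordinates $u=x_{\beta_1}(u_1)\cdots x_{\beta_m}(u_m)$ on $U$.

For positive integers $a$ and $c$, let $\cA_{a,c}$ be the affine space over $\Z$ of loops $u$ such that each $u_k$ is a Laurent polynomial in $t$ with exponents in $[-a\hgt\beta_k,c]$. Let $\cS_a\subset\cA_{a,c}$ be the subspace where all exponents are negative. Since $\cS_a\subset\cS_{a+1}$, we may enlarge $a$ freely.

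\begin{lemm}\label{loops}
(i) For any ring $R$, each $u\in U(R((t)))$ factors uniquely as $u_-u_+$, where $u_+\in U(R[[t]])$ and the coordinates of $u_-$ lie in $t^{-1}R[t^{-1}]$. Sending $u$ to $u_-$ and to the coefficients of $t^0,\dots,t^c$ in the $u_k$ is an isomorphism $\cA_{a,c}\simeq\cS_a\times\A^{m(c+1)}$.

(ii) For $Z\subset\cS_a$, put $Z^{(c)}=Z\times\A^{m(c+1)}\subset\cA_{a,c}$. The map $Z^{(c)}\times\Gm\to U$, $(u,s)\mapsto u(s)$, is a trivial fibration.
\end{lemm}

\begin{proof}
The difference $(u_-u_+)_k-(u_-)_k-(u_+)_k$ is a polynomial of weight $\beta_k$ in the coordinates of $u_-$ and $u_+$ of smaller height. Part (i) follows by induction on the height. The same induction shows that the polar part of $u_k$ depends only on $u_-$ and on the regular parts of the $u_l$ of smaller height. Replacing the constant coefficients of the $u_k$ by the values $u_k(s)$ is therefore a unitriangular change of coordinates. This gives (ii).
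\end{proof}

Let $\varphi_k(u)$ be the coefficient of the highest weight vector in $u\cdot v_{w_k\omega_{i_k}}$, where $v_{w_k\omega_{i_k}}$ is the extremal vector of that weight in the fundamental Weyl module. Denote by $k^-$ and $k^+$ the previous and the next position of the letter $i_k$. We call $k$ \emph{frozen} if $k^+$ does not exist, and \emph{mutable} otherwise. We set $\varphi_{k^-}=1$ if $k^-$ does not exist. The factors $x_{\beta_l}(u_l)$ with $l>k$ fix $v_{w_k\omega_{i_k}}$, and $x_{\beta_k}(u_k)$ adds $\pm u_kv_{w_{k-1}\omega_{i_k}}$ to it. Hence
\begin{equation}\label{triang}
\varphi_k=\pm u_k\varphi_{k^-}+R_k,\qquad R_k\in\Z[u_1,\dots,u_{k-1}].
\end{equation}

In characteristic zero, no two of the $\varphi_k$ have a common factor. Indeed, their zero sets are the traces on the open cell $U\subset B^-\backslash G$ of distinct translates of Schubert divisors.

After reversing the word and setting the principal minors equal to $1$, the $\varphi_k$ become the cluster of the double Bruhat cell $G^{e,w_0}$ in \cite[Section 2]{BFZ2}. That section, and in particular its Theorem 2.10, provides integers $b_{jk}$, for $1\le j\le m$ and $k$ mutable, with the following properties.
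\begin{itemize}
\item[(a)] $b_{k^+k}=\pm1$ and $b_{jk}=0$ for $j>k^+$. So the columns of $(b_{jk})$ are linearly independent.
\item[(b)] There are positive integers $d_k$ with $d_kb_{jk}=-d_jb_{kj}$ for $j$ and $k$ mutable.
\item[(c)] In characteristic zero, $\prod_{j\neq k}\varphi_j^{b_{jk}}=\pm1$ at every point of $U$ where $\varphi_k$ vanishes and no other $\varphi_j$ does.
\end{itemize}

\subsection{Extremal subvarieties}

For $M\in\Z^m$, let $C_M\subset\cA_{a,c}$ be the locally closed subscheme on which $\varphi_k(u)\in t^{M_k}R[[t]]^\times$ for all $k$.

\begin{lemm}\label{cell}
For $a$ and $c$ large, $C_M$ is isomorphic over $\Z$ to the product of $\Gm^m$ and an affine space. The coordinates on $\Gm^m$ are the leading coefficients of the $\varphi_k(u)$. The relative dimension is $m(c+1)-\sum_{k\ \mathrm{frozen}}M_k$.
\end{lemm}

\begin{proof}
Put $n_k=M_k-M_{k^-}$, with $M_{k^-}=0$ if $k^-$ does not exist. Suppose that $u_1,\dots,u_{k-1}$ have been chosen. By \eqref{triang}, the condition on $u_k$ is $\pm u_k+R_k/\varphi_{k^-}\in t^{n_k}R[[t]]^\times$. It determines the coefficients of $u_k$ below $t^{n_k}$, contributes a factor $\Gm$ in degree $n_k$, and leaves $c-n_k$ coefficients free. By induction, the pole orders are bounded in terms of $M$ alone. Finally, $\sum n_k$ is the sum of the frozen $M_k$.
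\end{proof}

Let $Z\subset\cS_a$ be an irreducible closed subvariety over a field. By Lemma \ref{loops} (ii), $\varphi_k(u)$ is nonzero at the generic point of $Z^{(c)}$. Its order there is nonincreasing in $c$ and bounded below. Call the eventual value $M_k(Z)$, and put
$$h(Z)=-\sum_{k\ \mathrm{frozen}}M_k(Z).$$
The generic point of $Z^{(c)}$ lies in $C_{M(Z)}$, so Lemma \ref{cell} gives $\dim Z\le h(Z)$.

\begin{defi}
We call $Z$ \emph{extremal} if $\dim Z=h(Z)$. Equivalently, $Z^{(c)}$ is the closure of $C_{M(Z)}$ over the ground field, for $a$ and $c$ large.
\end{defi}

For $G=\GL_n$ we embed $\fn$ in $\cS_1$ by $\xi\mapsto1-\xi/t$. For general $G$, let $\Gr^\lambda$ and $S_\mu$ be the orbits of $t^\lambda$ and $t^\mu$ in the affine Grassmannian under $G[[t]]$ and $U((t))$. The map $u\mapsto t^\mu u$ identifies $\bigcup_a\cS_a$ with $S_\mu$ over $\Z$. Over any algebraically closed field, a nonempty intersection $\Gr^\lambda\cap S_\mu$ has pure dimension $\langle\rho,\lambda+\mu\rangle$. The number of its components is a weight multiplicity of the dual group \cite{MV,GHKR}. The closures of these components are the \emph{Mirkovi\'c--Vilonen cycles} of type $\lambda$ and weight $\mu$.

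\begin{lemm}\label{extremal}
The orbital varieties of $\GL_n$ are extremal. So are the intersections with $S_\mu$ of the Mirkovi\'c--Vilonen cycles of weight $\mu$.
\end{lemm}

\begin{proof}
It suffices to prove $h(Z)\le\dim Z$. If $\xi$ has type $\lambda$, padded with zeros, then the elementary divisors of $(1-\xi/t)u_+$ are the $t^{\lambda_i-1}$. Its minors of size $j$ thus have order at least $-j+\sum_{i>n-j}\lambda_i$. The frozen $\varphi_k$ are minors of sizes $1,\dots,n-1$. Hence $h(Z)\le\binom n2-n(\lambda)=\dim Z$.

If $t^\mu u\in\Gr^\lambda$, the frozen function attached to $\omega_i$ has order at least $\langle\omega_i,w_0\lambda-\mu\rangle$ at $u$. Summing over $i$ gives $h(Z)\le\langle\rho,\lambda+\mu\rangle$.
\end{proof}

\subsection{A reciprocity lemma}

Let $V$ be a valuation ring with maximal ideal $\mathfrak m$ and algebraically closed fraction field $L$. Call an element of $\mathfrak m\setminus\{0\}$ \emph{small}. A Laurent polynomial $f\in V[t^{\pm1}]$ with nonzero reduction $\bar f$ factors as
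\begin{equation}\label{factor}
f=\gamma\,t^{\ord f}\prod_{s\ \mathrm{small}}(t-s)\prod_{s\notin\mathfrak m}(1-t/s),\qquad \gamma\in V^\times,
\end{equation}
where $s$ runs over the nonzero roots of $f$, with multiplicities. The number of small roots is $\ord\bar f-\ord f$, and the leading (that is, lowest) coefficient of $\bar f$ is $\bar\gamma$.

\begin{lemm}\label{recip}
Let $L$ have characteristic zero, let $u\in U(V[t^{\pm1}])$, and put $f_j=\varphi_j(u)$. Assume that

(i) the reductions $\bar f_j$ are nonzero, and their leading coefficients are algebraically independent over the prime field;

(ii) no two of the $f_j$ have a common root in $L^\times$;

(iii) the frozen $f_j$ have no small root.

\noindent Then no $f_j$ has a small root.
\end{lemm}

\begin{proof}
Let $\gamma_j$ be the constant in \eqref{factor} for $f_j$, and put $M_j=\ord\bar f_j$. By (i), the residue field of $V$ has a valuation whose values on the $\bar\gamma_j$ are linearly independent over $\Z$. Let $w$ be its composite with the valuation of $V$. Then $w(V^\times)$ is a convex subgroup of the value group, and it contains the linearly independent elements $w(\gamma_j)$. The value of a small element exceeds every element of $w(V^\times)$.

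Suppose that some $f_j$ has a small root. Among all such roots choose $s_0$ with $r=w(s_0)$ minimal, and put $D=\{s\in L\mid w(s-s_0)>r\}$. Let $A_j$ be the multiset of roots of $f_j$ in $D$. It is empty for $j$ frozen. If $s\in D$, then $w(s)=r$, and $w(s-s')=r$ for every small root $s'\notin D$. So \eqref{factor} gives
$$w(f_j(s))=w(\gamma_j)+M_jr+\sum_{s'\in A_j}\bigl(w(s-s')-r\bigr).$$
For $s\in A_k$, hypothesis (ii) and property (c) give $\sum_{j\ne k}b_{jk}w(f_j(s))=0$. Multiply this by $d_k$, and sum over all mutable $k$ and all $s\in A_k$. The terms $w(s-s')-r$ are symmetric in $s$ and $s'$, so they cancel by (b). We are left with
$$\sum_jn_j\bigl(w(\gamma_j)+M_jr\bigr)=0,\qquad n_j=\sum_kb_{jk}d_k|A_k|.$$
No nonzero multiple of $r$ lies in $w(V^\times)$. Therefore $\sum n_jM_j=0$, then $\sum n_jw(\gamma_j)=0$, and so all $n_j$ vanish. By (a), all $A_k$ are empty. But one of them contains $s_0$.
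\end{proof}

\begin{prop}\label{model}
Let $Z\subset\cS_a$ be extremal over $\Omega$. Then $Z$ is defined over $\Q$. Let $\cZ$ be its closure over $\Z$. For every prime $p$, the fiber $\cZ_p$ is geometrically irreducible, and $\cZ$ is smooth over $\Z$ at the generic point of $\cZ_p$. Distinct extremal subvarieties have distinct fibers at $p$, even as sets.
\end{prop}

\begin{proof}
Put $M=M(Z)$. Since $Z^{(c)}$ is the closure of $C_M$ over $\Omega$, the variety $Z$ is defined over $\Q$, and $C_M$ is a dense open subscheme of $\cZ^{(c)}$. In particular $\cZ_p$ is nonempty. It has pure dimension $\dim Z$.

Let $Z'$ be an irreducible component of $\cZ_p$. Put $M'=M(Z')$, and take $a$ and $c$ large for $Z'$ as well. Orders can only increase under specialization, so $M'_j\ge M_j$ for all $j$. Thus
$$\dim Z'\le h(Z')\le h(Z)=\dim Z=\dim Z'.$$
So $Z'$ is extremal, and $M'_j=M_j$ for $j$ frozen.

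Let $L$ be an algebraic closure of the function field of $\cZ^{(c)}$. Let $V\subset L$ be a valuation ring dominating the local ring at the generic point of $Z'^{(c)}$, and let $u\in U(V[t^{\pm1}])$ be the tautological loop. We check the hypotheses of Lemma \ref{recip}. The reduction of $u$ is the generic point of $C_{M'}$ over $\F_p$, so (i) follows from Lemma \ref{cell}. By Lemma \ref{loops} (ii), the equations $\varphi_j(u(s))=\varphi_k(u(s))=0$, for $j\ne k$, define a subset of codimension at least two in $Z^{(c)}\times\Gm$. It cannot dominate $Z^{(c)}$, which gives (ii). Finally, $f_j$ has $M'_j-M_j$ small roots, which gives (iii).

We conclude that $M'=M$. Hence $\cZ^{(c)}_p$ is, as a set, the closure of the fiber of the smooth open subscheme $C_M$. This proves irreducibility and smoothness. The set $\cZ_p$ determines $M$, and $M$ determines $Z$.
\end{proof}

\section{Irreducible components in types $C$ and $D$}

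In this section and the next, $2$ is invertible in all rings. The letters $U$ and $w_0$ refer to $\GL_{16}$, and $x_i(a)=1+aE_{i,i+1}$.

\subsection{Hermitian matrices}\label{herm}

Put $f^*(t)=f(-t)$. For a matrix $\Gamma$ of size $16$ put $(\Gamma^\dagger)_{ij}=\Gamma^*_{17-j,17-i}$, and for a column vector put $v^\dagger=(v_{16}^*,\dots,v_1^*)$. The operation $\dagger$ reverses products, and $x_i(a)^\dagger=x_{16-i}(a^*)$.

Fix $d\ge1$ and a sign $\epsilon$. Let $G=\Sp_{16d}$ if $\epsilon=1$, and $G=\SO_{16d}$ if $\epsilon=-1$. As before, $B$ and $\fn$ refer to $G$.

\begin{defi}
A matrix $\Gamma$ over $R((t))$ is \emph{admissible} if it is upper triangular, $\Gamma^\dagger=\epsilon\Gamma$, its diagonal entries lie in $t^{-d}R[[t]]^\times$, and $\Gamma^{-1}$ has entries in $R[[t]]$.
\end{defi}

For such a matrix put
$$E=R[[t]]^{16}/\Gamma^{-1}R[[t]]^{16},\qquad \langle v,v'\rangle=\Res_{t=0}v^\dagger\Gamma v'.$$
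Then $\langle v',v\rangle=-\epsilon\langle v,v'\rangle$, and multiplication by $t$ is skew-adjoint. Let $v_1,\dots,v_{16}$ be the images in $E$ of the basis vectors. The $t^jv_i$ with $0\le j<d$ form an $R$-basis of $E$. Order it by increasing $i$, and then by decreasing $j$. In this basis $t$ is strictly upper triangular. The Gram matrix vanishes above the antidiagonal and has units on it. So the form is nondegenerate, and the basis spans a complete isotropic flag.

The isometries which carry this flag to the standard flag form a $B$-torsor, and each of them carries $t$ to an element $\xi\in\fn$. We say that these elements are \emph{attached} to $\Gamma$. Over a field, their Jordan type $\lambda$ is given by the elementary divisors $t^{-\lambda_i}$ of $\Gamma$.

\begin{lemm}\label{upper}
Let $\Sigma\subset\fn$ be an irreducible $B$-stable subvariety over $\K$. The polar parts of the admissible matrices whose attached elements lie in $\Sigma$ are contained in an irreducible variety of dimension at most $\dim\Sigma-\dim\fn+128d$.
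\end{lemm}

\begin{proof}
Consider the tuples $(\xi,v_1,\dots,v_{16})$ such that $\xi\in\Sigma$, each $v_i$ lies in the member of dimension $id$ of the standard flag, and the $v_i$ generate $\K^{16d}$ under $\xi$. They form an open subset of an irreducible variety of dimension $\dim\Sigma+136d$. The group $B$, of dimension $\dim\fn+8d$, acts freely on them. The coefficient of $t^{-j-1}$ in $\Gamma_{17-i,i'}$ is $\langle v_i,\xi^jv_{i'}\rangle$, which is a $B$-invariant function of the tuple.
\end{proof}

\subsection{A parametrization}

Let $\Delta_j$ be the minor formed by the first $j$ rows and the last $j$ columns. Let $du$ be the product of the differentials of the entries of $u\in U$ above the diagonal. For a word $\mathbf k=(k_l)$ write $x_{\mathbf k}(a)=\prod_lx_{k_l}(a_l)$. The next lemma is well known; compare \cite{Lu2,BFZ1}. We need it over $\Z$.

\begin{lemm}\label{lusztig}
Let $\mathbf k$ be a reduced word, and put $\beta_l=s_{k_1}\cdots s_{k_{l-1}}\alpha_{k_l}$.

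(i) Over any field, $x_{\mathbf k}$ is injective on tuples of nonzero elements.

(ii) If $\mathbf k$ is a word for $w_0$, then $\Delta_j(x_{\mathbf k}(a))=\prod_la_l^{\langle\omega_j,\beta_l^\vee\rangle}$.

(iii) If $\mathbf k$ is a word for $w_0$, then the pullback of $du/(\Delta_1\cdots\Delta_{15})$ is $\pm\bigwedge_l\dlog a_l$.
\end{lemm}

\begin{proof}
We have $x_i(a)\in U^-\alpha_i^\vee(a)\dot s_iU^-$ for $a\ne0$. Parts (i) and (ii) follow from this and the Bruhat decomposition.

The braid move $(a,b,c)\mapsto(bc/(a+c),\,a+c,\,ab/(a+c))$ preserves the logarithmic form up to sign. So it suffices to prove (iii) for the word $(15,\dots,1)(15,\dots,2)\cdots(15)$. Let $a_{r,i}$ be the parameter of the letter $i$ in the $r$-th bracket. For $s\ge1$, let $\Delta_{j,s}$ be the minor with rows $1,\dots,j$ and columns $s+1,\dots,s+j$. Only one family of nonintersecting paths contributes to it, and $\Delta_{j,s}=\prod_{r=1}^s\prod_{i=r}^{r+j-1}a_{r,i}$. This is a unimodular monomial change of variables. On the other hand, $\Delta_{j,s}$ has degree one in the entry $u_{j,s+j}$, with coefficient $\Delta_{j-1,s}$. Hence $\bigwedge\dlog\Delta_{j,s}=\pm du/(\Delta_1\cdots\Delta_{15})$.
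\end{proof}

For a word $\bi$, let $\bi^\dagger$ be the reversed word with each letter $i$ replaced by $16-i$. Put the letter $8+s-r$ at the position $(r,s)$ of an $8\times8$ square, and read the square row by row. This gives a reduced word for the permutation $w$ which exchanges the two halves of $\{1,\dots,16\}$. The root at the position $(r,s)$ is $\varepsilon_{9-r}-\varepsilon_{8+s}$. The word has the form $\bj\bj^\dagger$, where $\bj$ consists of the first four rows.

Let $J=(1,3,\dots,15)$ and $w_J=\prod_{j\in J}s_j$. The permutation $w_0w$ is an involution without fixed points. Any such involution other than $w_J$ can be shortened by two through conjugation by a simple reflection. Repeating this, we can add $24$ letters to the left of $\bj$ and obtain a word $\bi$ of length $56$ such that $\bi\bi^\dagger$ is a reduced word for $w_0w_J=w_Jw_0$. Then $J\bi\bi^\dagger$ is a reduced word for $w_0$. For $a,a'\in\Gm^{56}$ put
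$$\psi(a,a')=x_{i_1}(a_1)\cdots x_{i_{56}}(a_{56})\,x_{16-i_{56}}(a'_{56})\cdots x_{16-i_1}(a'_1).$$
We write $a_{r,s}$, with $r\le4$, for the parameters of the letters of $\bj$.

By Lemma \ref{lusztig} (ii), there are monomials $f_j(a,a')$ such that the minor $\Delta_j$ of $\prod_{i\in J}x_i(c_i)\cdot\psi$ equals $f_j$ for $j$ even and $c_jf_j$ for $j$ odd. The formula for the roots gives the following property.
\begin{equation}\label{additive}
\begin{gathered}
\text{The exponent in $f_j$ of the parameter at the position $(r,s)$ of the square}\\
\text{is the sum of a function of $r$ and a function of $s$.}
\end{gathered}
\end{equation}
Put $f'_j(a,a')=f_j(a',a)$. For $\eta=(\eta_j)_{j\in J}$, define
$$\Phi(a,a',\eta)=\prod_{j\in J}x_j(\eta_j/f_j)\cdot\psi(a,a')\cdot\prod_{j\in J}x_{16-j}(\eta_j/f'_j).$$
For $j$ even we have $\Delta_j(\Phi)=f_j$. For $j$ odd, consider the $2\times2$ matrix of the minors with rows $\{1,\dots,j-1,i\}$, for $i=j,j+1$, and columns $\{i',18-j,\dots,16\}$, for $i'=17-j,16-j$. Its upper left entry is $\Delta_j$. The outer factors of $\Phi$ act on it by one row operation and one column operation. So its values at $\psi$ and at $\Phi$ are
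\begin{equation}\label{twobytwo}
\begin{pmatrix}0&f'_j\\ f_j&\gamma_jf_jf'_j\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}2\eta_j+\gamma_j\eta_j^2&f'_j(1+\gamma_j\eta_j)\\ f_j(1+\gamma_j\eta_j)&\gamma_jf_jf'_j\end{pmatrix},
\end{equation}
where $\gamma_j$ is a Laurent polynomial in $a,a'$.

\begin{lemm}\label{jacobian}
There is a polynomial $S$ in $\eta$ without constant term, whose coefficients are Laurent polynomials in $a,a'$ over $\Z[1/2]$, such that
$$\Phi^*du=\pm2^8(1+S)\prod_{j\ \mathrm{even}}f_j\cdot\bigwedge\dlog a_l\wedge\bigwedge\dlog a'_l\wedge\bigwedge d\eta_j.$$
\end{lemm}

\begin{proof}
Let $\Phi_0$ be obtained from $\Phi$ by omitting the last product. By Lemma \ref{lusztig} (iii), the formula holds for $\Phi_0$ without the factor $2^8(1+S)$. Thus $\Phi_0$ is \'etale along $\eta=0$, and the image of $d\psi$ is the common kernel of the $d\Delta_j$ with $j\in J$. Along $\eta=0$ the maps $\Phi$ and $\Phi_0$ agree, and $d\Delta_j$ pulls back to $2d\eta_j$ and $d\eta_j$ respectively. So their Jacobians there differ by the factor $2^8$.
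\end{proof}

\subsection{Cylinders}

Let $h_1,h_2,h_3$ be positive integers with $(-1)^{h_3}=\epsilon$. For $\bo\in\Z^{56}$ and a field $K$, let $C_\bo(K)$ be the set of tuples $(a,\eta,\delta)$ with
$$a_l\in t^{o_l}K[[t]]^\times,\qquad\eta_j\in t^{2h_1}K[[t^2]]^\times\ (j\in J),\qquad\delta_1,\dots,\delta_8\in K[[t]]^\times.$$
We call such a set a \emph{cylinder}. A \emph{dense open subset} of a cylinder will mean the nonvanishing locus of a nonzero polynomial, over the prime field, in finitely many of the coefficients. Put $\delta_i=1$ for $i>8$, let $\Theta$ be the diagonal matrix with entries $t^{2ih_2}\delta_i$, and define
$$\Gamma(a,\eta,\delta)=t^{-h_3}\,\Theta\,\Phi(a,a^*,\eta)\,\Theta^\dagger.$$
This matrix is upper triangular and satisfies $\Gamma^\dagger=\epsilon\Gamma$. Its diagonal entries have order $-d$, where $d=h_3-34h_2$.

\begin{prop}\label{count}
Let $\bo^0\ne\bo^1$ have entries of absolute value at most $A$. Assume that each $f_j(a,a^*)$ has the same order on $C_{\bo^0}$ and on $C_{\bo^1}$. For either sign $\epsilon$, one can choose $h_1,h_2,h_3=O(A)$ and a partition $\lambda$ of $16d$ into $16$ distinct parts greater than $1$, all of the parity of $h_3$, so that the following hold.

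(i) Over every field, and on both cylinders, the minors of $\Gamma$ of size $j$ have order at least $-(\lambda_1+\dots+\lambda_j)$, with equality for $\Delta_j$. In particular $\Gamma$ is admissible, of type $\lambda$.

(ii) Choose a dense open subset of each cylinder in characteristic $p$. As $q=p^r$ tends to infinity, the matrices $\Gamma$ given by the $\F_q$-points of these two subsets have at least $(2-o(1))\,q^{128d-\dim\cF_N}$ different polar parts. Here $N$ has type $\lambda$.
\end{prop}

\begin{proof}
The entries of $\Phi$ and the polynomials $S$ and $\gamma_j$ are fixed. So we can choose $h_1=O(A)$ such that $S$ and the $\gamma_j\eta_j$ have positive order on both cylinders. Then $\Delta_j(\Phi)$ has order $2h_1$ for $j$ odd. For every $j$ its order is the same on both cylinders, and it is even because $\Delta_j(\Phi)^*=\Delta_j(\Phi)$. All minors of $\Phi$ have order at least $-O(A)$.

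(i) Multiplication by $\Theta$ and $\Theta^\dagger$ raises the order of $\Delta_j$ by $2j(j+1)h_2$. It raises the order of any other minor of size $j$ by at least $2h_2$ more. So for a suitable $h_2=O(A)$, the minor $\Delta_j(\Gamma)$ has minimal order, and the integers
$$\lambda_j=h_3-4jh_2-\ord\Delta_j(\Phi)+\ord\Delta_{j-1}(\Phi)$$
decrease strictly. It remains to choose $h_3=O(A)$ with $\lambda_{16}>1$.

(ii) First we show that $\Gamma$ is injective on the union of the two cylinders. The diagonal of $\Gamma$ determines $\delta$, hence $\Phi$. The second matrix in \eqref{twobytwo} has determinant $-f_jf'_j$, so it determines $\gamma_j$. Since $\ord(\gamma_j\eta_j)>0$, its upper left entry then determines $\eta_j$. Its other entries give $f_j$ and $f'_j$. We thus recover $\psi$, and then $a$ by Lemma \ref{lusztig} (i).

Now we compute a volume. Let $\cH$ be the space of upper triangular matrices over $\F_q((t))$ with $\Gamma^\dagger=\epsilon\Gamma$. It has dimension $136$ over the local field $F=\F_q((t^2))$. Let $\cH_0\subset\cH$ be the lattice of matrices without poles. Normalize Haar measures so that $\cH_0$, $\F_q[[t]]$ and $\F_q[[t^2]]$ have volume one. The number of polar parts of a subset of $\cH$ is at least its volume.

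The map $\Gamma$ is $F$-analytic, and its source also has dimension $2\cdot64+8=136$. Extend scalars from $F$ to $\F_q((t))$. Then each variable $a_l$ or $\delta_i$ becomes independent of its conjugate, and $\cH$ becomes the space of all upper triangular matrices. The form $d\Gamma/(\Delta_1\cdots\Delta_{16})$ is invariant under left and right multiplication by diagonal matrices. By Lemma \ref{jacobian} and \eqref{twobytwo}, it pulls back to a series of order zero times the logarithmic form in the $136$ variables.

We compare these coordinates with bases of the lattices. Each pair of conjugate coordinates contributes a determinant of order one, and there are $64$ such pairs in both the source and the target. If $\epsilon=-1$, the $8$ antidiagonal entries of $\Gamma$ are odd, and each contributes a further factor $t$ in the target. Put $\iota=8$ in this case, and $\iota=0$ if $\epsilon=1$. An element of $F$ of order $e$ in $t$ has modulus $q^{-e/2}$. For the logarithmic measure, each of the $72$ factors of a cylinder has volume $1-q^{-1}$. By the change of variables formula, the image of each cylinder has volume $(1-q^{-1})^{72}q^{D}$, where
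$$D=\frac12\Bigl(\iota-\sum_{j=1}^{16}\ord\Delta_j(\Gamma)\Bigr)=\frac12\Bigl(\iota+\sum_{i=1}^{16}(17-i)\lambda_i\Bigr)=128d-\frac{n(\lambda)-\iota}2.$$
By Subsection \ref{orbital}, $D=128d-\dim\cF_N$. Passing to a dense open subset removes a proportion $O(q^{-1})$ of the volume, and the two images are disjoint.
\end{proof}

\section{Mutations and lifting}

We now find two cylinders such that a general point of one, in characteristic $p$, lifts to a point of the other in characteristic zero.

\subsection{A sequence of mutations}

Make the unimodular change of variables
$$a_{r,s}=\frac{z_{r-1,s}\,z_{r,s-1}}{z_{r,s}\,z_{r-1,s-1}}\qquad(1\le r\le4,\ 1\le s\le8),$$
where $z_{0,s}=z_{r,0}=1$. Put
$$(y_0,\dots,y_5)=(z_{3,4},z_{3,5},z_{2,5},z_{1,4},z_{1,3},z_{2,3}),\qquad z=z_{4,4}.$$
Indices of the $y_j$ are read modulo $6$. The other $z_{r,s}$ and the variables $a_1,\dots,a_{24}$ will be called \emph{inert}. Property \eqref{additive} gives:
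\begin{equation}\label{frozen}
\text{$f_j(a,a^*)$ is a Laurent monomial in $z/z^*$, the inert variables and their conjugates.}
\end{equation}

We define a seed whose mutable variables are the $y_j$. To $y_j=z_{r,s}$ we attach the exchange binomial
$$P_j=z_{r,s+1}z_{r+1,s}z_{r-1,s-1}+z_{r-1,s}z_{r,s-1}z_{r+1,s+1}.$$
The only mutable variables in $P_j$ are $y_{j-1}$ and $y_{j+1}$. Both lie in the first monomial if $j$ is even, and in the second if $j$ is odd. So the quiver is a hexagon with alternating orientation. The variable $z$ occurs only in the first monomial of $P_0$, and $z_{4,3}$ occurs in no $P_j$. The rows of the variables $z_{r+1,s+1}$ show that the exchange matrix has full rank.

The \emph{upper bound} of a seed is the intersection, over $j$, of the rings generated over $\Z$ by $y_j$, $P_j/y_j$, the other variables and the inverses of the other variables. For seeds of full rank it is invariant under mutation \cite[Corollary 1.9]{BFZ2}. Let $g$ be the product of the factors of $\psi$ which belong to $\bj$, and put $g'=g\,x_8(-a_{4,4})$.

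\begin{lemm}\label{regular}
The entries of $g$ lie in the upper bound. The entries of $g'$ involve no negative power of $z$.
\end{lemm}

\begin{proof}
Let $y_j=z_{r,s}$ and $i=8+s-r$. All factors of $g$ which involve $y_j$ lie in the segment
$$x_i(a_{r,s})\,\Pi\,x_i(a_{r+1,s+1})=\bigl(x_i(a_{r,s})\,\Pi\,x_i(-a_{r,s})\bigr)\,x_i(a_{r,s}+a_{r+1,s+1}).$$
The product $\Pi$ contains $x_{i+1}(a_{r,s+1})$ and $x_{i-1}(a_{r+1,s})$. Its other factors commute with $x_i$ and do not involve $y_j$. The entries of $x_i(a)x_{i\pm1}(b)x_i(-a)$ are polynomials in $b$ and $ab$. So the bracket involves no negative power of $y_j$. The sum $a_{r,s}+a_{r+1,s+1}$ is $P_j/y_j$ times a Laurent monomial in the other variables. This proves the first assertion. For the second, $z$ occurs only in $a_{4,4}$ and $a_{4,5}$, and we conjugate by $x_8(a_{4,4})$ in the same way.
\end{proof}

Let $k\ge5$ be odd. First mutate at the three odd vertices. Then perform $3(k-1)$ further rounds, alternately at all even and at all odd vertices. We keep the names $y_j$ and $P_j$ for the variables and binomials of the current seed.

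\begin{prop}\label{seed}
In the final seed the following hold.

(i) The entries of $g'$ and the function $za_{4,4}$ are Laurent polynomials over $\Z$ with no negative power of $z$.

(ii) $P_0=z^kI+y_1y_5I'$, where $I$ and $I'$ are monomials in the inert variables other than $z_{4,3}$.

(iii) $za_{4,4}\equiv y_0^kQ$ modulo $z$. Here $Q$ is a Laurent monomial in the variables other than $y_0$ and $z$, in which $z_{4,3}$ has exponent one.
\end{prop}

\begin{proof}
These functions lie in the upper bound, so they remain Laurent polynomials. No exchange binomial is divisible by $z$, so the $z$-adic valuation is the same in all seeds. This gives (i).

Each round mutates at sources or at sinks, and reverses the hexagon. The variable $z_{4,3}$ never enters a binomial. Let $c_r(j)$ be the number of elements of $\{-r,-r+2,\dots,r\}$ congruent to $j$ modulo $6$, and put $c_{-1}=0$. Then
$$c_{r+1}(j)=c_r(j-1)+c_r(j+1)-c_{r-1}(j).$$
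By induction, the mutation rule shows that after $r$ further rounds the entry of the exchange matrix in row $z$ and column $j$ is $c_r(j)-c_{r-1}(j)$. Up to inert monomials in each term, the binomials of the next round are therefore
\begin{equation}\label{binomial}
P_j=z^{c_r(j)}+y_{j-1}y_{j+1}\qquad(j\equiv r\bmod2).
\end{equation}
We claim that, at the same stage, $za_{4,4}$ is congruent modulo $z$ to $\prod_jy_j^{c_r(j)-c_{r-1}(j)}$ times an inert Laurent monomial in which $z_{4,3}$ has exponent one. For $r=0$ we have $za_{4,4}=y_0z_{4,3}/z_{3,3}$. In the next round, a mutated variable with $c_r(j)=0$ does not occur in the product. One with $c_r(j)>0$ is congruent to $y_{j-1}y_{j+1}/y_j^{\rm new}$ times an inert monomial. The claim follows from the recursion for $c_r$.

For $r=3(k-1)$ we have $c_r(0)=k$ and $c_{r-1}(0)=0$. This gives (ii) and (iii).
\end{proof}

\subsection{Two cylinders}\label{two}

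Let $1\le\ell\le k+1$. We define two cylinders $D_1$ and $D_0$ as before, using the variables of the final seed in place of the $a_l$.
\begin{itemize}
\item On $D_1$, the variable $y_1$ has order $k+1$. The variable $z_{4,3}$ has order $0$ if $\ell$ is odd and $1$ if $\ell$ is even. All other variables of the seed have order $0$.
\item On $D_0$, the orders are the same, except that $\ord y_0=\ell$ and $\ord z=2$.
\end{itemize}
By Lemma \ref{regular} and \eqref{frozen}, the entries of $\Gamma$ are Laurent polynomials in the new variables and their conjugates. So $\Gamma$ is defined on all of $D_0$ and $D_1$.

\begin{lemm}\label{tropical}
There are vectors $\bo^0\ne\bo^1$ such that, over every field, the change of variables identifies dense open subsets of $D_i$ and $C_{\bo^i}$. These vectors satisfy the hypothesis of Proposition \ref{count}, with $A=O(k^3)$.
\end{lemm}

\begin{proof}
Consider one mutation. On a dense open subset of a cylinder, the leading terms of the two monomials of $P_j$ do not cancel. The order of $P_j$ is then the minimum of their orders. The inverse mutation uses the same binomial, so we obtain a bijection between dense open subsets of two cylinders. Composing these bijections gives $\bo^0$ and $\bo^1$. They differ because the orders of $z$ differ. The orders of the $f_j(a,a^*)$ agree by \eqref{frozen}.

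For the bound, perform the rounds backwards. Let $o_0$ and $o_1$ be the orders of the odd and of the even variables in the final seed, and let $o_2,o_3,\dots$ be the orders of the variables produced successively. The values of $o_0$ and $o_1$ lie in $[0,k+1]$. By \eqref{binomial}, and likewise for the initial round,
$$o_{r+1}(j)-o_r(j\mp1)=\min\bigl(o_r(j\pm1)-o_{r-1}(j),\ c-o_r(j\mp1)-o_{r-1}(j)\bigr)$$
for some $c\ge0$ depending on $r$ and $j$. By induction, these differences are at most $k+1$, so $o_r\le(r+1)(k+1)$. A second induction then shows that they are at least $-(2r+1)(k+1)$. Hence $|o_r|\le(r+1)^2(k+1)$, and $r\le3k$.
\end{proof}

From now on, $h_1,h_2,h_3$ and $\lambda$ are those given by Proposition \ref{count} for these two vectors. The rank of $G$ is $8d=O(k^3)$.

\subsection{Existence of a lifting}

\begin{defi}
A \emph{datum} for an odd prime $p$ consists of an odd integer $k\ge5$ with $p\nmid k+1$, and of distinct $(k+1)$-th roots of unity $\zeta_1,\dots,\zeta_\ell\in\Lambda$, such that
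$$\pi=k(\zeta_1+\dots+\zeta_\ell)$$
is nonzero and divisible by $p$.
\end{defi}

\begin{prop}\label{lift}
Fix a datum for $p$. For every point in a dense open subset of $D_0(\Fb)$, there is a point of $D_1(\Omega)$ whose matrix $\Gamma$ has entries in $\Lambda((t))$ and reduces modulo $p$ to the matrix of the given point.
\end{prop}

\begin{proof}
Write each coordinate of the given point as a power of $t$ times a unit. Lift these units to $\Lambda[[t]]^\times$, keeping the $\eta_j$ even. In $y_0$ and $z$, replace the powers $t^\ell$ and $t^2$ by
$$\prod_{i=1}^\ell(t-e_i)\qquad\text{and}\qquad t^2-c^2.$$
Here $c,-c,e_1,\dots,e_\ell$ are distinct nonzero elements of $p\Lambda$, still to be chosen. This gives a point of $D_1(\Omega)$ whose coordinates reduce to the given ones. By Proposition \ref{seed},
$$\frac{z^kI}{y_1y_5I'}=\frac{(t^2-c^2)^k}{t^{k+1}}F(t),\qquad \frac{y_0^kQ}z=\frac{t^\nu\prod_i(t-e_i)^k}{t^2-c^2}H(t).$$
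The series $F,H\in\Lambda[[t]]^\times$ do not depend on $c$ or on the $e_i$, and $\nu+k\ell$ is odd. Since $z_{4,3}$ has exponent one in $Q$, the condition $H'(0)\not\equiv0\bmod p$ defines a dense open subset of $D_0(\Fb)$. We assume that it holds.

Write $e_i=cs_i$, and consider the equations
\begin{gather}
c^{k-1}(1-s_i^2)^kF(cs_i)=s_i^{k+1}\qquad(1\le i\le\ell),\label{E1}\\
H(c)\prod_i(1-s_i)^k=H(-c)\prod_i(1+s_i)^k.\label{E2}
\end{gather}
We first show that they imply the proposition.

Equation \eqref{E1} says that $P_0$ vanishes at $t=e_i$. Then $P_0/y_0$ has no pole there, and by Lemma \ref{regular} neither has $g$. So $g$ and $g^\dagger$ have no poles in $p\Lambda\setminus\{0\}$ except possibly at $\pm c$. Since $\nu+k\ell$ is odd, equation \eqref{E2} says that $y_0^kQ/z+(y_0^kQ/z)^*$ has no pole at $\pm c$. By Proposition \ref{seed} (i) and (iii), the same is then true of
$$gg^\dagger=g'\,x_8(a_{4,4}+a_{4,4}^*)\,g'^\dagger.$$
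The denominators of the entries of $gg^\dagger$ are products of factors $t$, $t\pm c$ and $t\pm e_i$. A series in $\Lambda[[t]]$ which vanishes at $e\in p\Lambda$ is divisible by $t-e$. Hence $gg^\dagger$ has entries in $\Lambda((t))$. So have the remaining factors of $\Gamma$, by \eqref{frozen}, because $z/z^*$ is a unit. Finally, $\Gamma$ is a Laurent polynomial in series with nonzero reductions, so its formation commutes with reduction.

It remains to solve the equations. Put $\theta=\pi^{(k-1)/2}$. It is divisible by $\pi^2$, since $k\ge5$. Substitute
$$c=\pi\theta\tau,\qquad s_i=\theta\sigma(\zeta_i+\pi u_i),\qquad u_1=0,$$
with unknowns $\sigma,\tau,u_2,\dots,u_\ell\in\Lambda$. Divide \eqref{E1} by $\theta^{k+1}$ and \eqref{E2} by $2\pi\theta$. Using $k\sum\zeta_i=\pi$, we obtain
\begin{gather*}
F(0)\tau^{k-1}=\sigma^{k+1}\bigl(1+(k+1)\pi\zeta_i^ku_i\bigr)+O(\pi^2),\\
H'(0)\tau=H(0)\sigma\Bigl(1+k\sum_iu_i\Bigr)+O(\pi).
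\end{gather*}
Here $O(\pi^j)$ denotes $\pi^j$ times a restricted power series over $\Lambda$ in the unknowns. For $i\ge2$, subtract the equation with index $1$ from the equation with index $i$, and divide by $\pi$. Modulo $p$, the system becomes
$$F(0)\tau^{k-1}=\sigma^{k+1},\qquad \sigma^{k+1}u_i=0\quad(i\ge2),\qquad H'(0)\tau=H(0)\sigma\Bigl(1+k\sum_iu_i\Bigr).$$
It has the solution
$$u_i=0,\qquad\tau=\sigma H(0)/H'(0),\qquad\sigma^2=F(0)\bigl(H(0)/H'(0)\bigr)^{k-1}.$$
This solution is nondegenerate because $p$ is odd. By Hensel's lemma it lifts to $\Lambda$, with $\sigma$ and $\tau$ units. The $\zeta_i$ are distinct modulo $p$, and the $s_i$ lie in $p\Lambda$. So $\pm c$ and the $e_i$ are distinct and nonzero.
\end{proof}

\begin{rema}
Lemma \ref{recip} does not apply to these loops, because the leading coefficients of $f$ and $f^*$ agree up to sign. The construction needs an element $\pi$ which is nonzero but not a unit. As $\pi$ is an algebraic integer, this is possible only in mixed characteristic.
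\end{rema}

\section{Reduction modulo $p$}

\subsection{A preliminary result}

\begin{lemm}\label{conj}
(i) A nilpotent matrix $\xi$ of constant Jordan type $\lambda$ over a reduced noetherian scheme is locally conjugate to its Jordan form.

(ii) Let $p$ be odd and let $G$ be of type $B$, $C$ or $D$. Let $\xi,N\in\fg(\Lambda)$ both have constant Jordan type $\lambda$, with distinct parts. Then they are conjugate under $G(\Lambda)$.
\end{lemm}

\begin{proof}
(i) The powers of $\xi$ have constant rank, so their kernels are subbundles. Take generators of the Jordan blocks at a point, and extend them to local sections of the bundles $\Ker\xi^{\lambda_i}$. They generate a Jordan basis near that point.

(ii) The reductions are conjugate and $G$ is smooth, so we may assume $\xi\equiv N\bmod p$. The argument for (i) gives a matrix $h\equiv1\bmod p$ with $hN=\xi h$. Let $h^\sharp$ be its adjoint. Then $h^\sharp h$ is self-adjoint, commutes with $N$, and is congruent to $1$. The binomial series defines $(h^\sharp h)^{-1/2}$, and $h(h^\sharp h)^{-1/2}\in G(\Lambda)$ conjugates $N$ to $\xi$.
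\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

By Lemma \ref{extremal}, Proposition \ref{model} applies to the orbital variety of $X_\tau(\Omega)$. Let $\cZ\subset\fn_\Z$ be its model, and let $\cX\subset\cF_\Z$ be the closure of $X_\tau$. Let $\cZ^\circ\subset\cZ$ be the open set where $\cZ$ is smooth over $\Z$ and the Jordan type is $\lambda$.

The centralizer of $N$ is the unit group of a free $\Z$-algebra, so it is smooth with irreducible fibers. By Lemma \ref{conj} (i), the scheme $\{g\mid g^{-1}Ng\in\cZ^\circ\}$ is a torsor over $\cZ^\circ$ under this group. Its quotient by $B$ is a locally closed subscheme $\cX^\circ\subset\cF_\Z$, smooth over $\Z$, whose generic fiber is dense in $X_\tau$. So $\cX^\circ$ is open in $\cX$.

The fiber of $\cX$ over $\Fb$ is nonempty and has pure dimension $\dim\cF_N$. Each of its components is thus a component $X_{\tau'}(\Fb)$ of the Springer fiber. The corresponding orbital variety is contained in the irreducible fiber of $\cZ$ and has the same dimension, so the two coincide. Hence $\tau'$ is unique. The generic point of $X_{\tau'}(\Fb)$ lies in $\cX^\circ$, so the multiplicity is one.

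By Proposition \ref{model}, the map $\tau\mapsto\tau'$ is injective. A tableau records the generic Jordan types of $N$ on the quotients by the members of the flag. These types can only decrease in the dominance order under specialization. An injective map from a finite poset to itself with $\tau'\le\tau$ for all $\tau$ is the identity. This proves Theorem \ref{main1}.

Specialization of cycles respects rational equivalence \cite[Section 20.3]{Fu} and preserves Schubert classes. This gives the first assertion of Corollary \ref{cor1}. If $X_\tau(\Fb)$ is normal, then $\cX_p$ is generically reduced with normal reduction. It is therefore reduced, by Hironaka's lemma \cite[5.12.8]{EGA}. The second assertion follows because the properties in question are open in flat proper families. The last one follows from the theorem of Ma and Schwede \cite[Section 7]{MS}: a flat proper family over $\Z$ with one $F$-rational closed fiber has a generic fiber with rational singularities.

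For Theorem \ref{main2}, take the closure over $\Z$ of a cycle of type $\lambda$ and weight $\mu$. Its fiber at $p$ has pure dimension $\langle\rho,\lambda+\mu\rangle$. By semicontinuity, it lies in the union of the sets $\Gr^{\lambda'}\cap S_{\mu'}$ with $\lambda'\le\lambda$ and $\mu'\le\mu$. All of these sets except $\Gr^\lambda\cap S_\mu$ have smaller dimension. So every component of the fiber is a cycle of type $\lambda$ and weight $\mu$. By Lemma \ref{extremal} and Proposition \ref{model}, there is only one, its multiplicity is one, and reduction is injective. The number of cycles is the same over both fields, so reduction is bijective. \qed

\subsection{Proof of Theorem \ref{main3}}

\paragraph{Choice of a datum.}
For any odd $p$ we may take $k=3p$, $\ell=1$ and $\zeta_1=1$. This will give (i).

For (ii), let $k+1=2n$ be a large power of $2$. By the Siegel--Walfisz theorem \cite[Section 22]{Da}, there is a prime $p\equiv1\bmod2n$ with $2^{n-1}<p<2^n$. Let $\zeta\in\Z_p$ be a primitive $2n$-th root of unity. Two of the $2^n$ subsets of $\{1,\zeta,\dots,\zeta^{n-1}\}$ have the same sum modulo $p$. The difference of their sums is a sum of distinct roots of unity $\pm\zeta^i$. It is nonzero, because $1,\zeta,\dots,\zeta^{n-1}$ are linearly independent over $\Q$. We obtain a datum with $k=O(\log p)$.

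The rank of the group in Subsection \ref{two} is $O(k^3)$. So it remains to produce a component with reducible reduction from any datum.

\paragraph{Types $C$ and $D$.}
The inequalities of Proposition \ref{count} (i) hold on a dense open subset of $D_1(\Omega)$, hence on all of it. So $\Gamma$ is admissible over the coordinate ring of this cylinder. The $B$-torsor of Subsection \ref{herm} is irreducible, and its generic point maps to an element of $\fn$ of type $\lambda$. Therefore all elements attached to points of $D_1(\Omega)$ lie in a single orbital variety $\cV$ of type $\lambda$.

Choose dense open subsets of $D_0(\Fb)$ and $D_1(\Fb)$ to which Lemma \ref{tropical} applies, the first being contained in the set of Proposition \ref{lift}. Let $\Sigma\subset\fn(\Fb)$ be the set of elements attached to their points. The matrix of each such point is the reduction of a matrix $\Gamma$ over $\Lambda((t))$ coming from $D_1(\Omega)$. For $D_0$ this is Proposition \ref{lift}, and for $D_1$ we simply lift the coefficients. The matrix $\Gamma$ is admissible over $\Lambda$. It has type $\lambda$ over $\Omega$, because the order of $\Delta_j(\Gamma)$ is at most that of its reduction. Hence every element of $\Sigma$ is the reduction of an element of $\cV\cap\fn(\Lambda)$ of constant Jordan type $\lambda$.

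Apply Lemma \ref{upper} to the irreducible components of the closure $\overline\Sigma$. Each gives an irreducible variety of polar parts of dimension at most $D=128d-\dim\cF_N$. Equality is possible only if the component is an orbital variety of type $\lambda$. By the Lang--Weil estimate, an irreducible variety of dimension $D$ has $(1+o(1))q^D$ points over a large field of definition $\F_q$. Proposition \ref{count} (ii) provides $(2-o(1))q^D$ polar parts. So $\overline\Sigma$ contains at least two orbital varieties of type $\lambda$.

Let $N\in\fg(\Lambda)$ be an orthogonal direct sum of Jordan blocks of sizes $\lambda_i$, and let $X$ be a component of $\cF_N$ over $\Omega$ which corresponds to $\cV$. Let $\xi\in\cV\cap\fn(\Lambda)$ have constant type $\lambda$. By Lemma \ref{conj} (ii), $\xi=g^{-1}Ng$ for some $g\in G(\Lambda)$. The component group of the centralizer of $N$ is represented by sign changes on the blocks, and these lie in $G(\Lambda)$. We may thus assume $gB\in X$. The reduction of $\xi$ then lies in the orbital variety of some component of the reduction of $X$. Since $\Sigma$ is not contained in a single orbital variety, this reduction has two components which are not conjugate under the centralizer.

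\paragraph{Type $B$.}
Start from the example of type $D$, and add to the quadratic space $E$ an orthogonal vector $v_0$ of norm one. We use primes for the objects attached to $\SO_{16d+1}$, so that $\fg'=\fg\oplus E$. Let $\lambda'$ be $\lambda$ with a part $1$ added, and let $\cV'$ be an orbital variety of type $\lambda'$ containing $\cV$. Every element of $B'\cdot\Sigma$ is the reduction of an element of $\cV'\cap\fn'(\Lambda)$ of constant type $\lambda'$. By the argument of the previous paragraph, it suffices to show that the closure of $B'\cdot\Sigma$ contains two orbital varieties of type $\lambda'$.

Let $L\subset E$ be the maximal isotropic member of the standard flag. For $\xi\in\Sigma$ it is generated under $\xi$ by $v_1,\dots,v_8$, so $\dim(L\cap\Ker\xi)\le8$. In two of the orbital varieties contained in $\overline\Sigma$, choose disjoint dense open $B$-stable subsets $\Sigma_1$ and $\Sigma_2$ on which this inequality holds and the type is $\lambda$.

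Each element of $B'$ has the form $b\exp(v\wedge v_0)$, with $b\in B$ and $v\in L$. It sends $\xi\in\fn$ into $\fn$ only if $\xi v=0$, and in that case it acts on $\xi$ as $b$ does. It follows that $B'\cdot\Sigma_1$ and $B'\cdot\Sigma_2$ are disjoint, and that
$$\dim B'\cdot\Sigma_i\ge\dim\Sigma_i+8d-8.$$
On the other hand, $\dim[\fg',\xi]=\dim[\fg,\xi]+\operatorname{rk}\xi=\dim[\fg,\xi]+16d-16$. So the right-hand side of the inequality is half the dimension of the orbit of type $\lambda'$. The closures of $B'\cdot\Sigma_1$ and $B'\cdot\Sigma_2$ are therefore two distinct orbital varieties. This completes the proof of Theorem \ref{main3}. \qed

\medskip
It remains to deduce Corollary \ref{cor2}. Components which are conjugate under the centralizer have the same class. In characteristic zero, the classes of the different orbits of components are linearly independent \cite[Section 6.5]{CG}. The number of orbits is the same in every characteristic other than $2$ \cite{Sp,vL}. If the two sets of classes were equal, the classes of the orbits in characteristic $p$ would thus be distinct and linearly independent, and $[X]$ would be one of them. But $[X]$ is a combination of at least two of them with positive coefficients.

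\end{document}
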